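\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\title{Shortest spines without measure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{spine; length functional; carrier graph}
\subjclass[2020]{57M15; 53C22; 49Q20}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Martelli, Novaga, Pluda and Riolo: a closed Riemannian surface has a shortest spine, which, except on the sphere and the projective plane, is a trivalent geodesic graph with angles $\frac{2\pi}3$. We observe that the image of a spine under a piecewise geodesic map homotopic to the inclusion still contains a spine. Existence then follows from compactness in finite dimension, and the angle condition from a single derivative.
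\end{abstract}

\maketitle

\section{Introduction}

In this paper we look for the shortest way to cut a closed Riemannian surface open into a disc. A graph along which this can be done is called a \emph{spine}. Martelli, Novaga, Pluda and Riolo asked whether spines of least area exist in all dimensions, and settled the case of surfaces \cite[Theorem 1.2]{MNPR}. We give a new proof of their result. Surfaces are connected and need not be orientable.

\begin{theorem}\label{main:thm}
On a closed Riemannian surface $S$ the infimum of the lengths of spines is attained. Let $\Gamma$ be any spine attaining it.
\begin{enumerate}
\item If $S$ is a sphere, then $\Gamma$ is a single point.
\item If $S$ is a projective plane, then $\Gamma$ is a simple closed geodesic.
\item In all other cases $\Gamma$ is a finite trivalent graph with geodesic edges, and all its angles equal $\frac{2\pi}3$.
\end{enumerate}
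\end{theorem}

The difficulty is that spines are embedded, and embeddedness may be lost when edges are straightened or a limit is taken. The proof in \cite{MNPR} therefore passes to a Hausdorff limit of compact sets. It uses the theorems of Blaschke and Go\l\k{a}b, the rectifiability of continua of finite length, and the Allard--Almgren structure theorem for stationary varifolds \cite{AA} to see that the limit is a graph. It then finds a spine in the limit by Zorn's lemma.

We need none of these tools, because we let the graph cross itself, overlap and collapse. Proposition \ref{image:prop} shows that this does no harm: \emph{if a spine is homotoped to a piecewise geodesic map, the image still contains a spine}. Each comparison in the proof is an application of this one fact. No limit or competitor has to be proved embedded, and degenerate edges need no separate treatment. The projective plane, which is quoted as known in \cite{MNPR}, is covered by the same argument.

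\smallskip

Several ingredients have been used before. The closest earlier argument is due to Karam \cite[Lemma 5.4]{K}, who finds a shortest graph carrying the real first homology of an orientable surface by pruning, straightening, bounding the number of edges and passing to a limit. Our Steps 1 and 2 follow this scheme. That lemma does not identify the minimizer as a spine, nor describe its vertices. The scheme appears earlier in White's work on graphs carrying the fundamental group of a hyperbolic $3$-manifold \cite[Lemmas 2.2 and 2.4]{W}, from which we borrow the word \emph{carrier}. The move in Step 4 is the classical one from Steiner's problem, and is used in both \cite{W} and \cite{MNPR}. Merging two discs by deleting an edge is also standard: see \cite{MNPR}, and the work of Erickson and Har-Peled \cite{EH} on the polyhedral version of the problem. Our contribution is to reduce the whole theorem to Proposition \ref{image:prop}.

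A different approach, through fundamental domains of least perimeter and geometric measure theory, goes back to Choe \cite{C}. See \cite{CN} for an account of it, including the case of surfaces.

\section{Preliminary notions}

We fix a closed Riemannian surface $S$, with distance $d$ and injectivity radius $\rho>0$. Homology and cohomology have coefficients in $\Z/2$.

\subsection{Networks and spines.}
A \emph{network} $K\subset S$ is a non-empty union of finitely many vertices and smoothly embedded compact arcs, the edges, which join vertices and meet only at their endpoints. Its length $L(K)$ is the sum of the lengths of the edges.

A regular neighbourhood $N$ of $K$ is made of a small disc around each vertex and a thin band along each edge, and it deformation retracts onto $K$. We write $D(K)$ for the closure of $S\setminus N$. This is a compact surface, and each of its components has non-empty boundary.

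A network $\Gamma$ is a \emph{spine} if $D(\Gamma)$ is a disc. This is the definition of \cite{MNPR}, and it gives
\begin{equation}\label{euler:eqn}
\chi(\Gamma)=\chi(S)-1.
\end{equation}

\subsection{Carriers.}
A \emph{graph} is a finite CW complex of dimension at most one, so loops and multiple edges are allowed.

\begin{definition}
A \emph{carrier} is a continuous map $f\colon G\to S$ from a connected graph such that $f_*\colon H_1(G)\to H_1(S)$ is onto. It is \emph{piecewise geodesic} if the edges of $G$ can be divided into finitely many intervals on each of which $f$ is a geodesic, possibly constant.
\end{definition}

A map homotopic to a carrier is clearly a carrier.

\subsection{Geodesics.}
We use three textbook facts, see for instance \cite{dC}.
\begin{itemize}
\item[(G1)] A geodesic of length less than $\rho$ is the unique shortest path between its endpoints, and it depends continuously on them. Hence open balls of radius $\rho$ are contractible, and two maps into $S$ at uniform distance less than $\rho$ are homotopic.
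\item[(G2)] Each homotopy class of paths with fixed endpoints contains a shortest path, and every such path is a geodesic up to reparametrization. This is the Hopf--Rinow theorem in the universal cover.
\item[(G3)] If $x=\exp_p(ru)$ with $|u|=1$ and $0<r<\rho$, then $d(\,\cdot\,,x)$ is smooth near $p$, and its gradient at $p$ is $-u$.
\end{itemize}

\section{Shortest spines}

In this section we prove Theorem \ref{main:thm}. We begin by recognizing the networks from which a spine can be extracted.

\begin{lemma}\label{discs:lemma}
The inclusion of a network $K$ in $S$ is a carrier if and only if every component of $D(K)$ is a disc. In this case $K$ contains a spine.
\end{lemma}

\begin{proof}
Set $D=D(K)$. By the exact sequence
$$H_1(K)\longrightarrow H_1(S)\longrightarrow H_1(S,K)\longrightarrow \widetilde H_0(K)\longrightarrow 0,$$
the inclusion is a carrier if and only if $H_1(S,K)=0$. Excision and Lefschetz duality \cite[Theorem 3.43]{H} give
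$$H_1(S,K)\cong H_1(D,\partial D)\cong H^1(D).$$
This group vanishes exactly when all components of $D$ are discs.

Suppose that $D$ consists of two or more discs. The union of $D$ and all the bands is connected, being $S$ minus finitely many small open discs. So some band joins two different components of $D$. Deleting the corresponding edge from $K$ adds this band to $D$, and merges two discs into one. We repeat until one disc is left.
\end{proof}

In particular, the inclusion of a spine is a carrier. Moreover spines exist, since the lemma applies to the $1$-skeleton of a smooth triangulation. Let $\ell$ be the infimum of their lengths.

\begin{proposition}\label{image:prop}
The image of a piecewise geodesic carrier $f\colon G\to S$ is a network containing a spine. In particular $L(f(G))\geq\ell$.
\end{proposition}

\begin{proof}
The set $K=f(G)$ is a finite union of geodesic segments, which we may take shorter than $\rho$. By (G1), if two of them share two points then they share the arc in between. So their intersection is empty, a point or a segment. Cut all the segments at the endpoints of the segments and of their pairwise intersections. Any two of the finitely many pieces either coincide or meet at most in endpoints, and hence $K$ is a network.

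Now $K$ is connected, and $H_1(K)\to H_1(S)$ is onto because $f_*$ factors through it. We conclude by Lemma \ref{discs:lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
On a sphere a point is a spine. Spines are connected, so the points are the only ones of length zero, and (1) follows. From now on $\chi(S)\leq 1$. There are four steps.

\medskip
\noindent\textbf{Step 1:} \textit{Pruning and straightening a spine.}

Let $\Gamma$ be a spine. By \eqref{euler:eqn} it is not a tree. Remove univalent vertices and their edges until there are none. Then disregard the bivalent vertices; if what is left is a circle, choose any one point of it as a vertex. We call the resulting graph $G\subset S$ the \emph{core} of $\Gamma$. It is a deformation retract of $\Gamma$, so its inclusion is a carrier and $\chi(G)=\chi(S)-1$.

If $G$ is a circle, then $\chi(S)=1$. Otherwise its $v$ vertices have valence at least three, so its number $e$ of edges satisfies $2e\geq 3v$, and
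$$1-\chi(S)=e-v\geq \tfrac13 e>0.$$
Thus the core is a circle precisely when $S$ is a projective plane, and only finitely many abstract graphs occur as cores in $S$.

By (G2) we can replace each edge of $G$ with a shortest path in its homotopy class with fixed endpoints. This gives a carrier $f\colon G\to S$ that is geodesic on each edge, the \emph{straightening} of $G$. Writing $|f|$ for the sum of the lengths of these geodesics, we get from Proposition \ref{image:prop} that
\begin{equation}\label{chain:eqn}
\ell\leq L(f(G))\leq |f|\leq L(G)\leq L(\Gamma).
\end{equation}

\medskip
\noindent\textbf{Step 2:} \textit{There is a spine of length $\ell$.}

Take spines whose lengths tend to $\ell$. After passing to a subsequence, their cores are all isomorphic to one graph $G$. Their straightenings $f_n\colon G\to S$ satisfy $|f_n|\to\ell$ by \eqref{chain:eqn}.

Identify each edge of $G$ with $[0,1]$. On the $i$-th edge we have $f_n(t)=\exp(t\xi_{n,i})$ for some $\xi_{n,i}\in TS$, and $\sum_i|\xi_{n,i}|=|f_n|$ is bounded. Since $S$ is compact, we may assume that $\xi_{n,i}\to\xi_i$ for every $i$. Then $f_n$ converges uniformly to a map $f\colon G\to S$, equal to $\exp(t\xi_i)$ on the $i$-th edge, with $\sum_i|\xi_i|=\ell$.

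By (G1) the map $f$ is homotopic to $f_n$ for large $n$, so it is a carrier. By Proposition \ref{image:prop} its image contains a spine, whose length is at most $\ell$.

\medskip
\noindent\textbf{Step 3:} \textit{Every spine $\Gamma$ of length $\ell$ is its own core and has geodesic edges.}

For such a spine all the inequalities in \eqref{chain:eqn} are equalities. From $L(G)=L(\Gamma)$ we see that nothing was pruned, so $\Gamma=G$. From $|f|=L(G)$ we see that each edge of $G$ was already shortest in its homotopy class, so it is a geodesic.

If $S$ is a projective plane, then $\Gamma$ is a circle, geodesic away from its vertex. The vertex was chosen arbitrarily, so $\Gamma$ is a closed geodesic. This proves (2).

\medskip
\noindent\textbf{Step 4:} \textit{In the remaining cases all angles of $\Gamma=G$ equal $\frac{2\pi}3$.}

Let $u_1,u_2$ be the unit tangent vectors of two distinct half-edges leaving a vertex $p$. Choose $r>0$ smaller than $\rho/3$ and than half the length of every edge, and set $x_j=\exp_p(ru_j)$. For a unit vector $w\in T_pS$ and $0\leq t<r$, set $q_t=\exp_p(tw)$.

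Modify the inclusion of $G$ by sending each of the two segments $px_j$ to the broken geodesic $pq_tx_j$, made of two shortest paths. The change takes place in the ball of radius $3r<\rho$ about $p$, so the new map is homotopic to the inclusion. It is therefore a piecewise geodesic carrier. The segment $pq_t$ is counted only once in the length of its image, and Proposition \ref{image:prop} gives
$$\ell\leq \ell-2r+t+d(q_t,x_1)+d(q_t,x_2).$$
Equality holds at $t=0$, so the derivative of the right-hand side there is non-negative. By (G3) this means that
$$1-\langle u_1+u_2,w\rangle\geq0 .$$
Since $w$ is arbitrary we obtain $|u_1+u_2|\leq1$, that is $\langle u_1,u_2\rangle\leq-\frac12$.

Any two half-edges at $p$ thus make an angle of at least $\frac{2\pi}3$. There are at least three half-edges by Step 1, and the angles between consecutive ones add up to $2\pi$. Hence there are exactly three, and each angle is $\frac{2\pi}3$. This proves (3).
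\end{proof}

\begin{remark}
In case (3) we have $2e=3v$. So by \eqref{euler:eqn} a shortest spine has $3-3\chi(S)$ edges and $2-2\chi(S)$ vertices.
\end{remark}

\begin{remark}
The argument is confined to surfaces. It uses that spines have finitely many combinatorial types after pruning, and that discs are recognized by their first cohomology. It does not address the question of \cite{MNPR} in higher dimension, for which the case of irreducible $3$-manifolds is treated in \cite{C}.
\end{remark}

\end{document}
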